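\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathsf T}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{\textbf{Supersaturation: Exact Counts and Clique Densities\\ for Positive Square Energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $s^+(G)$ for the positive square energy of an $n$-vertex graph $G$ and $k_j(G)$ for its number of $j$-cliques. Jayarajan, Kannan, and Pragada showed that $\sqrt{s^+}>(1-1/r)n$ forces $k_{r+1}\ge(1-o(1))(n/r)^{r-1}$. For every $r\ge2$ and all large $n$, we find the exact minimum of $k_{r+1}$ under the weaker hypothesis that $s^+(G)\ge s^+(T_r(n))$ and $G\ne T_r(n)$. For triangles it is $\lfloor n/2\rfloor-2$. We also find the asymptotic minimum for every unbounded excess $s^+(G)-s^+(T_r(n))=o(n^2)$. Further from the threshold, we prove that, for every $n$,
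\[
 \frac{s^+}{n^2}\ge1-\frac1{3(r+1)}
 \quad\Longrightarrow\quad
 k_{r+1}\ge\frac{n^{r+1}}{(r+1)!}\left(\frac{s^+}{n^2}\right)^{\binom{r+1}2},
\]
and that certain quasirandom graphs attain this bound asymptotically. For triangles, $s^+\ge0.283n^2$ suffices and $s^+\ge0.280n^2$ does not. Finally, every graph satisfies $k_3\ge\frac9{128}n(s^+-n^2/4)$, and this constant is optimal.
\end{abstract}

\section{Introduction}

\subsection{Background}
A Tur\'an-type theorem locates the point at which a graph parameter first forces a clique. The corresponding supersaturation problem asks for the least number of cliques, both at that point and at each larger value of the parameter. We study this problem for the positive square energy.

All graphs are finite and simple. A graph $G$ has $n$ vertices, $e(G)$ edges, adjacency matrix $A=A(G)$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, and $k_j=k_j(G)$ cliques of order $j$. Its square energies are
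\[
 s^+(G)=\sum_{\lambda_i>0}\lambda_i^2,\qquad s^-(G)=\sum_{\lambda_i<0}\lambda_i^2,
\]
and they add up to $2e(G)$. The Tur\'an graph $T_r(n)$ has $t_r(n)$ edges and parts of sizes $m_1\ge\dots\ge m_r$. Asymptotic notation refers to sequences of graphs with $n\to\infty$ and $r\geq 2$ fixed. We abbreviate
\[
 \rho=1-\frac1r,\qquad C=4\rho+2=\frac{6r-4}{r},\qquad \Delta(G)=s^+(G)-s^+(T_r(n)).
\]

\textbf{Background on edge supersaturation: }
By theorems of Rademacher and Erd\H os (see \cite{LS}), a large graph with more than $t_r(n)$ edges has at least $m_2\cdots m_r$ copies of $K_{r+1}$. Lov\'asz and Simonovits \cite{LS} treated an excess of up to a small multiple of $n^2$ edges. Razborov \cite{Raz}, Nikiforov \cite{Nik}, and Reiher \cite{Rei} found the asymptotic minimum at every edge density. It is always attained by complete multipartite graphs.

\textbf{Background on spectral supersaturation: }
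Bollob\'as and Nikiforov \cite{BN} proved that $k_{r+1}$ is at least a constant multiple of $(\lambda_1-\rho n)n^r$. Ning and Zhai \cite{NZ} showed that a graph $G\neq T_2(n)$ with $\lambda_1(G)\ge\lambda_1(T_2(n))$ has at least $\lfloor n/2\rfloor-1$ triangles. Sharp results for larger cliques, slightly above the threshold, are due to Fang, Li, Lin, and Ma \cite{FLLM}, Wu and Lu \cite{WL}, and Chen and Li \cite{CL}. All of them assume that $\lambda_1$ is large, which a large value of $s^+$ does not guarantee.

\textbf{Background on positive square energy: }
Settling a conjecture of Elphick and Wocjan, Liu, Tang, and Zhang \cite{LTZ} proved that $K_{r+1}$-free graphs satisfy $\sqrt{s^+}\le\rho n$. The work closest to ours is that of Jayarajan, Kannan, and Pragada \cite[Theorem~1.1]{JKP}, who proved that
\begin{equation}\label{eq:JKP}
 \sqrt{s^+(G)}>\rho n\quad\Longrightarrow\quad k_{r+1}(G)\ge(1-o(1))(n/r)^{r-1}.
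\end{equation}
We know of no earlier exact form of \eqref{eq:JKP}, nor of a sharp count that grows with the excess in $s^+$.

\subsection{At and beyond the threshold: new results}
Our first theorem replaces \eqref{eq:JKP} by an exact statement. Put $b_r=2$ for $r\in\{2,3\}$ and $b_r=1$ for $r\ge4$.

\begin{theorem}\label{thm:exact}
Let $r\ge2$ and let $n$ be sufficiently large. If $G\ne T_r(n)$ has order $n$ and $s^+(G)\ge s^+(T_r(n))$, then
\[
 k_{r+1}(G)\ge(m_r-b_r)\prod_{i=2}^{r-1}m_i .
\]
For every large $n$, equality is attained by a graph with $s^+(G)>s^+(T_r(n))$.
\end{theorem}

Since $s^+(T_r(n))\le\rho^2n^2$, this contains \eqref{eq:JKP}. It also shows that, for large $n$, the Tur\'an graph is the only $K_{r+1}$-free graph with maximum $s^+$. For triangles the minimum is $\lfloor n/2\rfloor-2$, one less than for the spectral radius. The next theorem gives the rate at which cliques appear as the excess grows.

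\begin{theorem}\label{thm:rate}
For $r\ge2$ and $0<\varepsilon<1/C$ there are $\delta>0$ and $n_0$ such that every graph $G$ of order $n\ge n_0$ satisfies
\[
 k_{r+1}(G)\ge\left(\frac r{6r-4}-\varepsilon\right)\min\{\Delta(G),\delta n^2\}\left(\frac nr\right)^{r-1}.
\]
Conversely, if $\Delta_n\to\infty$ and $\Delta_n=o(n^2)$, then there are graphs of order $n$ with $\Delta(G)\ge\Delta_n$ and $k_{r+1}(G)=\bigl(\frac r{6r-4}+o(1)\bigr)\Delta_n(n/r)^{r-1}$.
\end{theorem}

\begin{corollary}\label{cor:linear}
For each $r\ge2$ there is $c_r>0$ such that every graph, of any order $n$, satisfies $k_{r+1}\ge c_r(s^+-\rho^2n^2)n^{r-1}$.
\end{corollary}

For large values of $s^+$ the extremal graphs are of a different kind, and no lower bound on $n$ is needed.

\begin{theorem}\label{thm:dense}
Let $r\ge2$, let $G$ have order $n$, and put $s=s^+(G)/n^2$. If $s\ge1-\frac1{3(r+1)}$, then
\begin{equation}\label{eq:dense}
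 k_{r+1}(G)\ge s^{\binom{r+1}2}\frac{n^{r+1}}{(r+1)!}.
\end{equation}
The bound is asymptotically attained at every such value of $s$.
\end{theorem}

For triangles we locate almost exactly the point where \eqref{eq:dense} begins to hold, and we find the best constant in Corollary~\ref{cor:linear}.

\begin{theorem}\label{thm:tri}
Let $G$ have order $n$, and put $s=s^+(G)/n^2$.
\begin{enumerate}
\item[(i)] If $s\ge0.283$, then $k_3(G)\ge s^3n^3/6$. This is asymptotically attained at every such $s$, and it is false with $0.280$ in place of $0.283$.
\item[(ii)] We always have $k_3(G)\ge\frac9{128}\,n\bigl(s^+(G)-n^2/4\bigr)$, and $\frac9{128}$ cannot be increased.
\end{enumerate}
\end{theorem}

Thus complete multipartite graphs can be far from extremal. For example, $T_3(n)$ has $s\to4/9$ and triangle density $2/9$, while the minimum density at $s=4/9$ is $(4/9)^3<0.09$. We do not determine the minimum for all $s$. Section~\ref{sec:sharp} describes the range that is left.

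\subsection{Overview of the proofs}
Near the threshold, the argument runs as follows:
\[
\begin{aligned}
&\text{stability and an inequality for single vertices}\\
&\qquad\Longrightarrow\text{Theorem \ref{thm:rate}, and a bounded number of edits at the threshold}\\
&\qquad\Longrightarrow\text{an expansion of $s^+$ to order $1/n$}
\ \Longrightarrow\ \text{Theorem \ref{thm:exact}}.
\end{aligned}
\]

\medskip\noindent\textbf{Atypical vertices.}
We start from the stability lemma and the first-order perturbation estimate of \cite{JKP}. With a large excess, some vertices may have many neighbors in every part, and that estimate is then too weak. As in the edge problem \cite{PY}, we describe such a vertex by its densities to the $r$ parts. A positive semidefinite completion bounds its contribution to $s^+$, and a polynomial inequality compares this with the cliques it creates.

\medskip\noindent\textbf{The exact count.}
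At the threshold, a counterexample differs from a complete $r$-partite graph by a bounded signed graph. A bound on its square energy settles every $r\notin\{2,4\}$. For $r=2$ and $r=4$ there are ties, which the term of order $1/n$ resolves.

\medskip\noindent\textbf{The dense range.}
Theorem~\ref{thm:dense} is proved by induction on the clique order. We optimize over vertex weights and pass to neighborhoods, in the manner of \cite{Raz,Nik,Rei}. The new ingredient is a lower bound for the average positive square energy of a neighborhood. The analogous inequality for kernels with no negative spectrum is due to Sidorenko \cite{Sid}. Theorem~\ref{thm:tri} uses the identity $\tr A^3=6k_3$, as do the triangle counts in \cite{NZ}.

\medskip\noindent\textbf{Quasirandom examples.}
Elphick and Linz \cite{EL} used generalized quadrangles to obtain sparse graphs with $s^-/s^+\to\infty$. We complement graphs with similar parameters and take tensor powers. This produces quasirandom graphs of any density with $s^-=o(n^2)$.

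\medskip
Section~\ref{sec:prelim} states the results we quote. Sections~\ref{sec:near}--\ref{sec:exact} prove the lower bounds near the threshold, and Sections~\ref{sec:dense} and~\ref{sec:tri} prove those of Theorems~\ref{thm:dense} and~\ref{thm:tri}. All examples are in Section~\ref{sec:sharp}.

\section{Spectral and extremal preliminaries}\label{sec:prelim}

For a real symmetric matrix $Q$, let $Q=Q_+-Q_-$ be its decomposition into positive and negative spectral parts, and put $s^\pm(Q)=\norm{Q_\pm}_F^2$. We write $\ip QR=\tr(QR)$. An unmarked norm is the Euclidean or operator norm. The following facts are standard, since $Q_+$ is the nearest positive semidefinite matrix to $Q$; see \cite[Lemma~2.2 and its proof]{JKP} and \cite{Zha}.

\begin{lemma}
For real symmetric matrices $Q,R$ of equal order,
\begin{gather}
 s^+(Q)=\max_{Z\succeq0}\bigl(2\ip QZ-\norm Z_F^2\bigr)=\min_{Z\succeq0}\norm{Q+Z}_F^2,\label{eq:var}\\
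 0\le s^+(Q+R)-s^+(Q)-2\ip{Q_+}R\le\norm R_F^2,\label{eq:pert}\\
 \norm{Q_+-R_+}_F\le\norm{Q-R}_F.\label{eq:lip}
\end{gather}
\end{lemma}

\begin{lemma}[Quadratic residual bound \cite{LL}]\label{lem:resid}
If the spectra of the symmetric matrices $H_1$ and $H_2$ are at distance $\gamma>0$, then the ordered eigenvalues of $\left(\begin{smallmatrix}H_1&R\\R^\TT&H_2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}H_1&0\\0&H_2\end{smallmatrix}\right)$ differ by at most $\norm R^2/\gamma$.
\end{lemma}

We identify a signed graph with its adjacency matrix $E$, and write $\rk(E)$ for its number of vertices minus its number of components. The next bound is \cite[Theorem~1.1]{HH}, applied to each component. It rests on an inequality of Liu, Tang, and Zhang \cite{LTZ2}.

\begin{lemma}[Hu--Han]\label{lem:signed}
A signed graph $E$ with $h$ edges satisfies $s^+(E)\le2h-\rk(E)$.
\end{lemma}

\begin{lemma}[Jayarajan--Kannan--Pragada]\label{lem:stab}
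If $k_{r+1}(G)=o(n^{r+1})$ and $\sqrt{s^+(G)}\ge\rho n-o(n)$, then $G$ can be turned into $T_r(n)$ by changing $o(n^2)$ edges.
\end{lemma}

For $K_{r+1}$-free graphs this is \cite[Lemma~3.1]{JKP}, together with the upper bound of \cite{LTZ}. The general case follows from the clique removal lemma and \eqref{eq:lip}, as in \cite[Claim~4.1]{JKP}.

\section{Positive square energy near a complete multipartite graph}\label{sec:near}

In this section $K$ is a complete $r$-partite graph of order $n$ with parts $V_i$ of sizes $n_i=n/r+a_i$, where $a_i=o(n)$. The graph $G$ arises from $K$ by adding $\ell$ internal edges and deleting $c$ crossing edges. Put
\[
 A_K=A(K),\qquad E=A(G)-A_K,\qquad d=t_r(n)-e(K).
\]

The only positive eigenvalue of $K$ is its spectral radius $\lambda_K=\rho n+o(n)$. Its unit Perron vector $f$ is proportional to $1/(\lambda_K+n_i)$ on $V_i$, so every entry of $(A_K)_+=\lambda_Kff^\TT$ is $\rho+o(1)$. The eigenvalue equation reads $\sum_i\lambda_K/(\lambda_K+n_i)=r-1$. With $\Lambda=\lambda_K+n/r$, and using $\sum_i a_i=0$, it becomes
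\[
 \frac n\Lambda-1=\sum_i\frac{\lambda_Ka_i^2}{\Lambda^2(\Lambda+a_i)} .
\]
Hence $\lambda_K=\rho n-(\rho+o(1))\sum_ia_i^2/n$; compare \cite{CL}. Now $\sum_ia_i^2$ exceeds its value for $T_r(n)$ by $2d$, and $d=0$ only if $K=T_r(n)$. Therefore
\begin{equation}\label{eq:lamK}
 s^+(T_r(n))=\rho^2n^2+O(1),\qquad \lambda_K^2=s^+(T_r(n))-(4\rho^2+o(1))d .
\end{equation}
If $r=2$ or $d=0$, the second formula holds with no error term.

The first estimate adapts computations from \cite[Sections~5 and~6]{JKP}.

\begin{lemma}\label{lem:first}
For large $n$, we have $\Delta(G)\le(C+o(1))\ell$ and $\Delta(G)\le13\ell-(c+d)/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:pert} and \eqref{eq:lamK},
\begin{equation}\label{eq:first}
 \Delta(G)\le(C+o(1))\ell-(4\rho-2-o(1))c-(4\rho^2-o(1))d .
\end{equation}
For $r\ge3$ this gives both assertions. Let $r=2$, and write $A(G)=A_0+A_1$, where $A_0$ records the crossing edges. A bipartite graph has symmetric spectrum, so $s^+(A_0)=s^+(T_2(n))-d-c$. By \eqref{eq:lip},
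\[
 2\ip{(A_0)_+}{A_1}\le2\ip{(A_K)_+}{A_1}+2\sqrt{2c}\sqrt{2\ell}\le(10+o(1))\ell+c/2 .
\]
Now \eqref{eq:pert} gives the second assertion. It shows that $\Delta(G)\le0$ when $c\ge26\ell$. When $c<26\ell$, the first assertion follows from \eqref{eq:first}.
\end{proof}

When only boundedly many edges are changed, we can be much more precise. Let $\mathbf a$ be the vector equal to $a_i$ on $V_i$.

\begin{lemma}\label{lem:expand}
If $\ell,c,d=O(1)$, then
\[
 s^+(G)=\lambda_K^2+4\rho(\ell-c)+s^+(E)+\frac{\Phi}{n}+O(n^{-2}),
\]
where
\[
 \Phi=2\norm{E\one}^2-4\rho\,\mathbf a^\TT E\one-2r\sum_{i=1}^r\norm{E_+\one_{V_i}}^2 .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the vectors $\one_{V_i}$. The matrix $A_K$ vanishes on $\ker\Pi$. On the range of $\Pi$ it has the eigenvalue $\lambda_K$ and $r-1$ eigenvalues $-n/r+O(1)$. Also $\norm E=O(1)$ and $\norm{E\Pi}=O(n^{-1/2})$.

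By Lemma~\ref{lem:resid}, the eigenvalues of $G$ are $\lambda_1$, then $r-1$ large negative numbers, and numbers within $O(n^{-2})$ of the eigenvalues of $(I-\Pi)E(I-\Pi)$ on $\ker\Pi$. Let $E_S$ and $\Pi_S$ be the principal submatrices on the bounded set $S$ of non-isolated vertices of $E$. The nonzero eigenvalues of $(I-\Pi)E(I-\Pi)$ are those of
\[
 (I-\Pi_S)^{1/2}E_S(I-\Pi_S)^{1/2}=E_S-\tfrac12(\Pi_SE_S+E_S\Pi_S)+O(n^{-2}).
\]
Thus \eqref{eq:pert} gives
\begin{equation}\label{eq:small}
 s^+(G)-\lambda_1^2=s^+(E)-2\tr(E_+^2\Pi)+O(n^{-2})
 =s^+(E)-\frac{2r}n\sum_i\norm{E_+\one_{V_i}}^2+O(n^{-2}).
\end{equation}

To compute $\lambda_1$, put $g=Ef-(f^\TT Ef)f$ and let $A'$ be the compression of $A(G)$ to $f^\perp$. Taking a Schur complement,
\[
 \lambda_1=\lambda_K+f^\TT Ef+g^\TT(\lambda_1I-A')^{-1}g .
\]
We have $\norm g=O(n^{-1/2})$ and $\norm{\Pi g}=O(n^{-1})$, so $g^\TT A'g=O(n^{-1})$ and $\norm{A'g}=O(1)$. The largest eigenvalue of $A'$ is $O(1)$. The identity
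\[
 (\lambda_1I-A')^{-1}=\lambda_1^{-1}I+\lambda_1^{-2}A'+\lambda_1^{-2}A'(\lambda_1I-A')^{-1}A'
\]
therefore shows that the last term in the formula for $\lambda_1$ is $\norm{Ef}^2/\lambda_K+O(n^{-3})$. Hence
\[
 \lambda_1^2=\lambda_K^2+2\lambda_Kf^\TT Ef+2\norm{Ef}^2+O(n^{-2}).
\]
Finally, $\lambda_K=\rho n+O(n^{-1})$, and $f$ equals $n^{-1/2}(1-a_i/n+O(n^{-2}))$ on $V_i$. Substituting these values and adding \eqref{eq:small} completes the proof.
\end{proof}

\section{Reduction to typical vertices}\label{sec:typical}

For $x\in[0,1]^r$ with mean $\bar x$, define
\[
 \psi(x)=2\sum_ix_i-2\sum_i(x_i-\bar x)^2-2r\rho^2 .
\]
We shall see that, up to the factor $n/r$, this bounds the gain in $\Delta$ from a new vertex with density $x_i$ to the $i$th part.

\begin{lemma}\label{lem:poly}
On $[0,1]^r$ we have $\psi(x)\le C\prod_ix_i$. If $\prod_ix_i=0$, equality requires one coordinate to be $0$ and all the others to be $1$.
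\end{lemma}

\begin{proof}
With $y_i=1-x_i$,
\[
 \psi=4-\frac2r-2\sum_iy_i-2\sum_iy_i^2+\frac2r\Bigl(\sum_iy_i\Bigr)^2 .
\]
Suppose that $x_1=0$, and put $\tau=\sum_{i\ge2}y_i$. Then $\sum_iy_i^2\ge1+\tau^2/(r-1)$, so
\[
 \psi\le-2\Bigl(1-\frac2r\Bigr)\tau-\frac{2\tau^2}{r(r-1)} .
\]
This proves both assertions when some coordinate vanishes.

Among the minimizers of $g=C\prod_i x_i-\psi$, choose one with least $\sum_i x_i^2$. We may assume that it has no zero coordinate. If we vary two coordinates $x_i,x_j$ with their sum fixed, then $g$ is affine in $x_ix_j$. If these coordinates were distinct and both in $(0,1)$, this affine function would have to be constant, and averaging them would lower $\sum_i x_i^2$. So for some $k\ge1$ and $y\in[0,1)$, there are $k$ coordinates equal to $1-y$ and the rest equal $1$. Thus
\[
 g=\Bigl(6-\frac4r\Bigr)(1-y)^k+2ky+2k\Bigl(1-\frac kr\Bigr)y^2-4+\frac2r .
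\]
For $k=1$ this is $2\rho(1-y)^2\ge0$. For $k\ge2$ we use that the expression is affine in $1/r\in[0,1/k]$, and check the two endpoints.

At $1/r=0$ we have $g/2=3(1-y)^k+z-2$, where $z=k(y+y^2)$. If $y\ge2/3$, then $z>2$. Otherwise $1-y\ge e^{-y-y^2}$, so $g/2\ge3e^{-z}+z-2\ge\ln3-1>0$.

At $1/r=1/k$, the function $g$ is convex in $y$. Its minimum is $2(k-1)(1-1/k-x_0)$, where $x_0^{k-1}=k/(3k-2)$. So we need $(1-1/k)^{k-1}\ge k/(3k-2)$. For $2\le k\le7$ this is a direct check, and for $k\ge8$ the number $1/e$ lies between the two sides.
\end{proof}

Write $\kappa(G)=k_{r+1}(G)/(n/r)^{r-1}$.

\begin{lemma}\label{lem:local}
Fix $\varepsilon>0$, and suppose that $G$ differs from $T_r(n)$ in $o(n^2)$ edges. There is a constant $\gamma>0$ such that, for large $n$, there is a partition $V(G)=B\sqcup V_1\sqcup\dots\sqcup V_r$ with $|V_i|=n/r+o(n)$ for which
\[
 \kappa(G)\ge(1-\varepsilon)\ell,\qquad \Delta(G)\le(C+\varepsilon)\kappa(G)-\gamma n|B| .
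\]
Here $\ell$ is the total number of edges inside the sets $V_i$.
\end{lemma}

\begin{proof}
Choose $0<\eta<1/4$ with $(C+\varepsilon)(1-2\eta)^{r-1}>C$. Then also $(1-2\eta)^{r-1}>1-\varepsilon$. Let $W_1,\dots,W_r$ be the parts of the nearby Tur\'an graph. For a vertex $z$, put $x_i(z)=|N(z)\cap W_i|/|W_i|$. Define
\[
 V_i=\{z:\ x_i(z)<\eta\text{ and }x_j(z)>1-\eta\text{ for all }j\ne i\},
\]
let $B$ consist of the remaining vertices, and put $H=G-B$. Then $|V_i\triangle W_i|=o(n)$ and $|B|=o(n)$. Also $H$ differs in $o(n^2)$ edges from the complete $r$-partite graph $K$ with parts $V_i$. The error terms below are uniform in $z$.

\begin{claim}\label{cl:count}
$\displaystyle\kappa(G)\ge\bigl((1-2\eta)^{r-1}-o(1)\bigr)\ell+\frac nr\sum_{z\in B}\Bigl(\prod_ix_i(z)-o(1)\Bigr)$.
\end{claim}
\begin{proof}
The ends of an edge inside $V_i$ have at least $(1-2\eta-o(1))n/r$ common neighbors in each other part. Pick one from each of these parts. Only $o(n^{r-1})$ choices contain a missing crossing edge, and every other choice completes a $K_{r+1}$. In the same way, $z\in B$ forms a $K_{r+1}$ with $(\prod_ix_i(z)-o(1))(n/r)^r$ transversals of $V_1,\dots,V_r$. No clique is counted twice.
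\end{proof}

\begin{claim}\label{cl:add}
$\displaystyle\Delta(G)\le\Delta(H)+\frac nr\sum_{z\in B}\bigl(\psi(x(z))+o(1)\bigr)$.
\end{claim}
\begin{proof}
Assume that $B\ne\varnothing$. Let $P_0$ project onto the constant vectors on $V(H)$. Let $P_1$ project onto the vectors that are constant on each $V_i$ and sum to zero. Then $\norm{A(H)-\rho nP_0+(n/r)P_1}=o(n)$. So the $r-1$ smallest eigenvalues of $H$ are $-n/r+o(n)$, and their spectral projection $P$ satisfies $\norm{P-P_1}=o(1)$.

Let $R$ be the $V(H)\times B$ block of $A(G)$. Put $Y=A(H)_-$, with pseudoinverse $Y^\dagger$. The range of $P$ lies in that of $Y$, so
\[
 Z=\begin{pmatrix}Y&-PR\\-R^\TT P&R^\TT PY^\dagger PR\end{pmatrix}\succeq0 .
\]
Since $\norm{PY^\dagger P}=O(1/n)$, the lower right block has bounded entries. By \eqref{eq:var},
\[
 s^+(G)\le\norm{A(G)+Z}_F^2=s^+(H)+2\norm{(I-P)R}_F^2+O(|B|^2).
\]
The column $R_z$ of $R$ belonging to $z$ satisfies
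\[
 \norm{(I-P)R_z}^2=\norm{R_z}^2-\norm{P_1R_z}^2+o(n)
 =\frac nr\Bigl(\sum_ix_i(z)-\sum_i(x_i(z)-\bar x(z))^2\Bigr)+o(n).
\]
By \eqref{eq:lamK}, $s^+(T_r(n))-s^+(T_r(n-|B|))=(2\rho^2+o(1))n|B|$. Subtracting this proves the claim.
\end{proof}

The points $x(z)$ with $z\in B$ lie in a fixed compact subset of $[0,1]^r$ that avoids the $r$ equality points named in Lemma~\ref{lem:poly}. On this set $\psi(x)-(C+\varepsilon)\prod_i x_i$ is negative, hence at most $-2r\gamma$ for some $\gamma>0$. Lemma~\ref{lem:first} gives $\Delta(H)\le(C+o(1))\ell$. The second inequality of the lemma now follows from the two claims and the choice of $\eta$. The first follows from the cliques counted in the first term of Claim~\ref{cl:count}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rate}]
If it fails, there are graphs with $n\to\infty$ and numbers $\delta_n\to0$ such that $\kappa(G)<(1/C-\varepsilon)\min\{\Delta(G),\delta_nn^2\}$. Then $\Delta(G)>0$ and $k_{r+1}=o(n^{r+1})$. Lemmas~\ref{lem:stab} and~\ref{lem:local} give $\kappa(G)\ge\Delta(G)/(C+\varepsilon)\ge(1/C-\varepsilon)\Delta(G)$, a contradiction.
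\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
We have $s^+-\rho^2n^2\le\Delta(G)\le n^2$, so Theorem~\ref{thm:rate} gives the result for $n\ge n_0$. Replacing every vertex by $n_0$ independent copies multiplies both sides by $n_0^{r+1}$. Hence the result holds for all $n$.
\end{proof}

\section{The exact count at the threshold}\label{sec:exact}

We prove the lower bound in Theorem~\ref{thm:exact}. Suppose that there are arbitrarily large graphs $G\ne T_r(n)$ with
\begin{equation}\label{eq:contra}
 \Delta(G)\ge0,\qquad k_{r+1}(G)<(1-b_r/m_r)\,m_2\cdots m_r .
\end{equation}
Then $\kappa(G)\le1+o(1)$. By Lemma~\ref{lem:stab}, we may apply Lemma~\ref{lem:local} with $\varepsilon=1/4$. It gives $B=\varnothing$ and $\ell\le1$.

We now use the notation of Section~\ref{sec:near}. Lemma~\ref{lem:first} gives $c+d\le26\ell$. As $G\ne T_r(n)$, we must have $\ell=1$, and $c,d$ are bounded. Let $uv$ be the internal edge, say in $V_1$, and put
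\[
 b=\rk(E)-1\le c .
\]

\begin{claim}\label{cl:bd}
We have $b+d\ge b_r+1$.
\end{claim}
\begin{proof}
In each component of $E$ that meets $V_1$, mark all vertices outside $V_1$. In every other component, mark all vertices but one. The marked vertices lie outside $V_1$ and meet every deleted edge. There are at most $b$ of them, since every component has an unmarked vertex and the component of $uv$ has at least two.

If two parts of $K$ differ in size by at least two, moving a vertex from the larger to the smaller gains at least one edge. So $K$ is at most $d$ moves away from $T_r(n)$. Hence $V_2,\dots,V_r$ contain at least $m_2'-g_2,\dots,m_r'-g_r$ unmarked vertices, where the $m_i'$ are sizes of distinct parts of $T_r(n)$, $g_i\geq0$, and $\sum_i g_i\le b+d$. Every unmarked transversal of these parts forms a clique with $uv$. Therefore
\[
 k_{r+1}\ge\prod_{i\ge2}(m_i'-g_i)\ge\Bigl(1-\frac{b+d}{m_r}\Bigr)m_2\cdots m_r ,
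\]
and the claim follows from \eqref{eq:contra}.
\end{proof}

\begin{claim}\label{cl:ties}
Either $r=4$, $b=c=2$, and $d=0$, or $r=2$ and $b+d=3$. In both cases $\Phi\ge-o(1)$.
\end{claim}
\begin{proof}
Lemma~\ref{lem:signed} gives $s^+(E)\le2c+1-b$. By Lemma~\ref{lem:expand} and \eqref{eq:lamK},
\begin{equation}\label{eq:budget}
 0\le\Delta(G)\le4\rho+1-(4\rho-2)c-b-4\rho^2d+o(1).
\end{equation}
Since $c\ge b$ and $4\rho^2\ge4\rho-1$, it follows that $(4\rho-1)(b+d)\le4\rho+1$. This contradicts Claim~\ref{cl:bd} when $r=3$ or $r\ge5$. For $r=2$ it gives $b+d=3$. For $r=4$, inequality \eqref{eq:budget} says that $c+b+\frac94d\le4$. Together with $b+d\ge2$ and $c\ge b$, this forces $b=c=2$ and $d=0$.

In both cases the main term in \eqref{eq:budget} is zero, and the formula for $\lambda_K^2$ in \eqref{eq:lamK} is exact. So $0\le\Delta(G)\le\Phi/n+O(n^{-2})$.
\end{proof}

In both cases we can give the parts signs $\pm1$ so that every deleted edge joins parts of opposite signs. Conjugating by the corresponding diagonal matrix turns $E$ into the adjacency matrix $T$ of its underlying graph. Thus
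\[
 \Sigma:=\sum_i\norm{E_+\one_{V_i}}^2=\sum_i\norm{T_+\one_{V_i}}^2 .
\]

\begin{claim}
If $r=4$, then $\Phi\le-5/2$.
\end{claim}
\begin{proof}
Here $T$ is a forest with three edges. We have $T_+^2=(T^2+T|T|)/2$, where $|T|=T_++T_-$. On a star with $j$ edges, $T|T|=\sqrt j\,T$. On the path with three edges, $T|T|=(T^3+T)/\sqrt5$. Hence $T_+^2$ is entrywise nonnegative and $(T_+^2)_{uv}\ge1/2$. So $\Sigma\ge\tr T_+^2+1=4$.

Only one pair of edges of $E$ has equal signs, so $\norm{E\one}^2\le6+2=8$. Since $d=0$, we have $|a_i|\le3/4$, and so $|\mathbf a^\TT E\one|\le9/2$. Thus $\Phi\le16+27/2-32=-5/2$.
\end{proof}

\begin{claim}
If $r=2$, then $\Phi\le-3$.
\end{claim}
\begin{proof}
Let $U$ be the set of vertices of $V_2$ that miss $u$ or $v$, and write $n_2=\lfloor n/2\rfloor-j$. Then $k_3=n_2-|U|$, so \eqref{eq:contra} gives $j+|U|\ge3$. As $|U|\le b\le3$, we have $j\ge0$. Hence $a_1\ge0$ and $d\ge j^2\ge j$. Since $b+d=3$, it follows that $|U|=b$ and $d=j\le1$. So $b\in\{2,3\}$.

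The set $U\cup\{u,v\}$ is connected in $E$ and has $\rk(E)+1$ vertices. It therefore contains all edges of $E$. Let $h$ be the number of vertices in $U$ that miss both $u$ and $v$. Then $c=b+h$, and
\[
 \mathbf a^\TT E\one=a_1(2-c)-a_2c=2a_1\ge0,\qquad \norm{E\one}^2\le2(b-1)^2+b+3h .
\]
By Cauchy--Schwarz on these $b+2$ vertices,
\[
 \Sigma\ge\frac12\norm{T_+\one}^2\ge\frac{(\one^\TT T\one)^2}{2(b+2)}=\frac{2(b+1+h)^2}{b+2}.
\]
Hence $\Phi/2\le2(b-1)^2+b+3h-4(b+1+h)^2/(b+2)$. This is at most $-5$ for $b=2$ and at most $-9/5$ for $b=3$.
\end{proof}

The last two claims contradict Claim~\ref{cl:ties}. This proves the lower bound in Theorem~\ref{thm:exact}.

\section{The clique count in the dense range}\label{sec:dense}

We work with a graph carrying a probability vector $w$ on its vertices, and discard vertices of weight zero. Expectations are over independent $w$-random vertices. Let $\tau_k$ be the probability that $k$ random vertices are pairwise adjacent. Put $W=\operatorname{diag}(w)$ and $\hat A=W^{1/2}AW^{1/2}$, and write
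\[
 s=s^+(\hat A),\qquad v=s^-(\hat A),\qquad p=\tau_2=s+v,\qquad\lambda=\lambda_1(\hat A).
\]
For uniform weights, $s=s^+(G)/n^2$ and $\tau_k=k!\,k_k(G)/n^k$.

Let $d_z$ be the total weight of $N(z)$. Then $\EE d_z=p\le\lambda$ and $\EE d_z^2\le\lambda^2$. Let $G_z$ be the graph induced by $N(z)$, with weights $w/d_z$. Terms containing $G_z$ are read as zero if $d_z=0$.

Put $X=W^{-1/2}\hat A_+W^{-1/2}$ and $Y=W^{-1/2}\hat A_-W^{-1/2}$, so that $A=X-Y$. Let $\nu_z=\EE_xY_{zx}^2$, so that $\EE\nu_z=v$. For any nonnegative weights $w'$, apply \eqref{eq:var} with $Z=W'^{1/2}XW'^{1/2}$. Since $2A_{xy}X_{xy}-X_{xy}^2=A_{xy}-Y_{xy}^2$, we get
\begin{equation}\label{eq:quad}
 s^+(W'^{1/2}AW'^{1/2})\ge q(w'):=\sum_{x,y}w'_xw'_y(A_{xy}-Y_{xy}^2),
\end{equation}
with equality for $w'=w$.

\begin{lemma}\label{lem:link}
We have $\EE[d_z^2\,s(G_z)]\ge\lambda^3-v$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:quad} to the restriction of $w$ to $N(z)$ and average over $z$. The common neighborhood of $x$ and $y$ has weight at most $d_x$, so
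\[
 \EE[d_z^2s(G_z)]\ge\tau_3-\EE[d_x\nu_x]\ge\lambda^3-\tr\hat A_-^3-\EE[d_x\nu_x].
\]
Moreover, $\tr\hat A_-^3=-\tr(\hat A_-\hat A\hat A_-)$. Adding $\EE[Y_{zx}Y_{zy}]\ge0$ and using $Y_{zx}Y_{zy}\le(Y_{zx}^2+Y_{zy}^2)/2$, we obtain
\[
 \tr\hat A_-^3=-\EE[A_{xy}Y_{zx}Y_{zy}]\le\EE[(1-A_{xy})Y_{zx}Y_{zy}]\le\EE[(1-d_x)\nu_x].
\]
The two losses add up to at most $\EE\nu_x=v$.
\end{proof}

For $k\ge2$, put $\sigma_k=1-\frac1{3k}$ and $N=\binom k2$. For $0\le s\le1$ define
\[
 \phi_k(s)=\max_{\sigma_k\le\sigma\le1}\sigma^N\bigl(1+N(s/\sigma-1)\bigr).
\]
The maximum is attained at $\sigma=\max\{s,\sigma_k\}$. In particular, $\phi_k(s)=s^N$ for $s\ge\sigma_k$. So \eqref{eq:dense} is a consequence of the following lemma.

\begin{lemma}
For every $k\ge2$, every weighted graph satisfies $\tau_k\ge\phi_k(s)$.
\end{lemma}

\begin{proof}
For $k=2$ this says that $p\ge s$. Assume the result for $k$, and suppose that it fails for $k+1$ on some graph. Choose weights $w$ on this graph that minimize $\tau_{k+1}-\phi_{k+1}(s)$. Put
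\[
 N'=N+k=\binom{k+1}2,\qquad\sigma=\max\{s,\sigma_{k+1}\},\qquad s=\sigma(1-\xi/N),\qquad\omega=kv/\sigma .
\]
Since $0\le\tau_{k+1}<\sigma^{N'}(1-N'\xi/N)$, we have
\begin{equation}\label{eq:xi}
 0\le\xi<\frac{k-1}{k+1},\qquad \lambda\ge p\ge s>\sigma\Bigl(1-\frac1{N'}\Bigr).
\end{equation}
We bound $I=\EE\bigl[d_z^2\bigl(\tau_k(G_z)/\sigma^N-1\bigr)\bigr]$ from both sides.

\begin{claim}\label{cl:up}
We have $I<-\xi p^2(\sigma/p)^k-\omega\sigma^k$.
\end{claim}
\begin{proof}
By \eqref{eq:quad} and the definition of $\phi_{k+1}$, the vector $w$ also minimizes $\tau_{k+1}(w')-N'\sigma^{N'-1}q(w')$ among probability vectors on its support. So all partial derivatives of this function at $w$ are equal. After division by $k+1$, this says that every vertex $z$ satisfies
\[
 d_z^k\tau_k(G_z)-k\sigma^{N'-1}(d_z-\nu_z)=\tau_{k+1}-k\sigma^{N'-1}s .
\]
Inserting the upper bound on $\tau_{k+1}$ gives
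\[
 \frac{d_z^k\tau_k(G_z)}{\sigma^{N'}}<1+k\Bigl(\frac{d_z}\sigma-1\Bigr)-\xi-\frac{k\nu_z}\sigma
 \le\Bigl(\frac{d_z}\sigma\Bigr)^k-\xi-\frac{k\nu_z}\sigma .
\]
In particular $d_z>0$. Multiply by $\sigma^kd_z^{2-k}$ and average. The claim follows because $\EE d_z^{2-k}\ge p^{2-k}$ and $d_z^{2-k}\ge1$.
\end{proof}

\begin{claim}\label{cl:low}
Let $\eta=0$, or let $k\ge4$ and $\eta=\frac{k-2}{6k}$. Then
\[
 I\ge-p^2\bigl(\eta^2+(1-\eta)\xi\bigr)-\omega(k-1)(1-p).
\]
\end{claim}
\begin{proof}
Put $\sigma'=\sigma$ if $\eta=0$, and $\sigma'=\sigma(1-\frac\eta{N-1})$ otherwise. In the second case $\frac\eta{N-1}=\frac1{3k(k+1)}=\sigma_{k+1}-\sigma_k$. So $\sigma'\ge\sigma_k$ in both cases, and the induction hypothesis gives
\[
 \tau_k(G_z)/\sigma^N\ge(\sigma'/\sigma)^{N-1}\bigl(1+\eta+N(s(G_z)/\sigma-1)\bigr).
\]
Since $\tau_k(G_z)\ge0$ and $(\sigma'/\sigma)^{N-1}\ge1-\eta$, we may replace the first factor on the right by $1-\eta$. By Lemma~\ref{lem:link} and $\EE d_z^2\le\lambda^2$,
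\[
 I\ge-\eta^2\lambda^2+(1-\eta)\frac N\sigma\bigl(\lambda^3-\sigma\lambda^2-v\bigr).
\]
The derivative of the right side in $\lambda$ is $\lambda\bigl((1-\eta)N(3\lambda/\sigma-2)-2\eta^2\bigr)$. It is positive for $\lambda>\sigma(1-1/N')$, because $N'\ge3$ always, and $N\ge6$, $N'\ge10$, $\eta<1/6$ when $\eta>0$. By \eqref{eq:xi} we may thus replace $\lambda$ by $p=s+v$. Finally,
\[
 \frac N\sigma(p^3-\sigma p^2-v)=-\xi p^2-\omega\,\frac{k-1}2(1-p^2)\ge-\xi p^2-\omega(k-1)(1-p).\qedhere
\]
\end{proof}

Put $\beta=k(p/\sigma-1)$ and $\Gamma=\sigma^k-(k-1)(1-p)$. Since $(\sigma/p)^k\ge1-\beta$, the two claims give
\[
 \eta(\xi-\eta)<\xi\beta-\omega\Gamma/p^2 .
\]
From $\sigma^k\ge1-k(1-\sigma)$ and $1-\sigma\le\frac1{3(k+1)}$ we get
\begin{equation}\label{eq:Gamma}
 \Gamma\ge\frac13+\frac1{k+1}+(k-1)(p-\sigma).
\end{equation}
By \eqref{eq:xi}, the last term exceeds $-(k-1)/N'\ge-1/3$, so $\Gamma>0$. Also $\omega\ge\max\{\beta,0\}$, since $s\le\sigma$. Hence
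\begin{equation}\label{eq:final}
 \eta(\xi-\eta)<\xi\beta-\max\{\beta,0\}\,\Gamma .
\end{equation}

First take $\eta=0$. Then \eqref{eq:final} forces $\beta>0$ and $\xi>\Gamma$. By \eqref{eq:xi} and \eqref{eq:Gamma}, the number $\theta=\xi-\frac13-\frac1{k+1}$ satisfies
\begin{equation}\label{eq:theta}
 0<\theta<\frac{2k-7}{3(k+1)} .
\end{equation}
Thus $k\ge4$, and we may take $\eta=\frac{k-2}{6k}$. Since $\sigma\ge\frac k{k+1}$, we have $(k-1)(p-\sigma)\ge\frac{k-1}{k+1}\beta$. Now \eqref{eq:Gamma} and \eqref{eq:final} give
\[
 \eta\theta\le\eta(\xi-\eta)<\beta\Bigl(\theta-\frac{k-1}{k+1}\beta\Bigr)\le\frac{(k+1)\theta^2}{4(k-1)} .
\]
Therefore $\theta>\frac{4\eta(k-1)}{k+1}=\frac{2k-6+4/k}{3(k+1)}$, contrary to \eqref{eq:theta}.
\end{proof}

\section{The triangle count: \texorpdfstring{$r=2$}{r = 2}}\label{sec:tri}

We prove the inequalities of Theorem~\ref{thm:tri}. Put $u=\sqrt{s^-(G)}/n$ and $p=2e(G)/n^2=s+u^2$. We have $\lambda_1\ge pn$, and the cubes of the negative eigenvalues sum to at least $-(s^-)^{3/2}$. Hence
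\begin{equation}\label{eq:trace}
 \tau_3=\frac{\tr A^3}{n^3}\ge p^3-u^3=s^3+u^2(u^4+3su^2+3s^2-u).
\end{equation}

For (i), let $s\ge0.283$ and use $(u^2-0.174)^2\ge0$. The last bracket in \eqref{eq:trace} is then at least $1.197u^2-u+0.2099$. This quadratic has negative discriminant, so $\tau_3\ge s^3$.

For (ii), we must show that $\tau_3\ge\frac{27}{64}(s-\frac14)$, and we may assume that $s\ge1/4$. The tangent to $p^3$ at $p=3/8$ gives $p^3\ge\frac{27}{64}(p-\frac14)$. If $u\le\frac{27}{64}$, then
\[
 p^3-u^3\ge\tfrac{27}{64}\bigl(p-\tfrac14-u^2\bigr)=\tfrac{27}{64}\bigl(s-\tfrac14\bigr).
\]
If $u>\frac{27}{64}$, then $3u^2>\frac{27}{64}$. Also $p-u=s-\frac14+(u-\frac12)^2\ge s-\frac14$. So $p^3-u^3\ge3u^2(p-u)\ge\frac{27}{64}(s-\frac14)$, as required.

\section{Sharpness of the bounds}\label{sec:sharp}

\textbf{Theorem \ref{thm:exact}.}
In $T_r(n)$, add an edge $uv$ inside the part of size $m_1$, and delete $b_r$ edges from $u$ to the part of size $m_r$. The graph obtained has exactly $(m_r-b_r)m_2\cdots m_{r-1}$ copies of $K_{r+1}$. Here $E$ is a signed star, so $s^+(E)=b_r+1$. Lemma~\ref{lem:expand} gives
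\[
 \Delta(G)=4\rho(1-b_r)+b_r+1+o(1).
\]
The limit is $1$ for $r=2$, $1/3$ for $r=3$, and $2$ for $r\ge4$. It is positive in every case.

\medskip\noindent\textbf{Theorem \ref{thm:rate}.}
Let $k\to\infty$ with $k=o(n)$, and make a set $S\subset V_1$ of $k$ vertices into a clique in $K=T_r(n)$. Then $\kappa(G)=(1+o(1))\binom k2$. The Rayleigh quotient of $f$ gives $\lambda_1^2\ge\lambda_K^2+(2\rho-o(1))k^2$.

Let $y$ be the unit vector proportional to $\one_S-(k/n_1)\one_{V_1}$. Then $y\perp f$, $A_Ky=0$, $y^\TT Ay=(1-o(1))k$, and $|f^\TT Ay|\le k$. Interlacing on the span of $f$ and $y$ gives $\lambda_2\ge(1-o(1))k$. Hence
\[
 \Delta(G)\ge(2\rho+1-o(1))k^2=(C-o(1))\binom k2 .
\]
A suitable $k=(1+o(1))\sqrt{2\Delta_n/C}$ gives the required graphs.

\medskip\noindent\textbf{Theorems \ref{thm:dense} and \ref{thm:tri}.}
We need dense quasirandom graphs with almost no negative square energy.

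\begin{lemma}\label{lem:quasi}
For every $a\in(0,1)$ there are regular graphs of order $n\to\infty$ with
\[
 \lambda_1=(a+o(1))n,\qquad\max_{i\ge2}|\lambda_i|=o(n),\qquad s^-=o(n^2).
\]
\end{lemma}

\begin{proof}
Let $q\to\infty$ through primes, and let $Q$ be an elliptic quadratic form on $\mathbb F_q^4$. Its projective quadric has $q^2+1$ points and meets every plane in $j\in\{1,q+1\}$ points; see \cite{BV}. Join $x,y\in\mathbb F_q^4$ when $Q(x-y)\ne0$. This Cayley graph has degree $q^4-q^3+q^2-q$.

The sum of a nontrivial additive character over the zeros of $Q$ is $1+j(q-1)-(q^2+1-j)$. So the other eigenvalues are $q^2-jq\in\{q^2-q,-q\}$. Divide all eigenvalues by the order $q^4$. Then the largest is $1-1/q+O(q^{-2})$, and the others have modulus at most $q^{-2}$. The squares of the negative ones sum to at most $q^{-2}$, and all squares sum to at most $1$.

Take the tensor power with $L=\lceil q\ln(1/a)\rceil$ factors. Its normalized eigenvalues are products of $L$ of those above. The largest tends to $a$, and the others have modulus at most $q^{-2}$. A negative product has a negative factor, so $s^-/n^2\le Lq^{-2}\to0$.
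\end{proof}

These graphs have $s^+=2e(G)-s^-=(a+o(1))n^2$. They are quasirandom, so $\tau_k\to a^{\binom k2}$ for every $k$ \cite{CGW}. Blowing them up and adding $o(n)$ isolated vertices gives examples of all large orders. Thus \eqref{eq:dense} and Theorem~\ref{thm:tri}(i) are asymptotically attained; for $s\to1$ use complete graphs. The choice $a=3/8$ gives asymptotic equality in Theorem~\ref{thm:tri}(ii).

It remains to treat the number $0.280$. Let $A$ be the adjacency matrix of a graph from Lemma~\ref{lem:quasi} with $a<1/2$, and let $J$ be the all-ones matrix. The graph with adjacency matrix
\[
 \begin{pmatrix}A&J-A\\J-A&A\end{pmatrix}
\]
has the eigenvalues of $J$ together with those of $2A-J$. For this graph, therefore,
\begin{equation}\label{eq:double}
 s\to\frac14+a-a^2,\qquad\tau_3\to\frac18-\Bigl(\frac12-a\Bigr)^3=\frac18-\Bigl(\frac12-\lim s\Bigr)^{3/2}.
\end{equation}
At $\lim s=0.28$ the last expression is less than $0.0219<0.28^3$. By continuity it stays below $(\lim s)^3$ for $\lim s$ slightly above $0.28$. This completes the proofs of all four theorems.

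\medskip\noindent\textbf{The remaining range.}
For triangles, the asymptotic minimum of $\tau_3$ is left undetermined only for $1/4<s<0.283$. There, by \eqref{eq:trace} and \eqref{eq:double}, it lies between
\[
 \min_{u\ge0}\bigl((s+u^2)^3-u^3\bigr)\qquad\text{and}\qquad\min\Bigl\{s^3,\ \frac18-\Bigl(\frac12-s\Bigr)^{3/2}\Bigr\}.
\]
A numerical evaluation, on which no proof depends, puts these within $5\%$ of each other. For $r\ge3$ and fixed $s$ with $\rho^2<s<1-\frac1{3(r+1)}$, we do not know the exact limit. Corollary~\ref{cor:linear} gives a linear lower bound throughout, and Theorem~\ref{thm:rate} gives the slope at $s=\rho^2$. We ask whether \eqref{eq:dense} holds whenever $\sqrt s\ge1-\frac1{r+1}$. Theorem~\ref{thm:tri} shows that it does for $r=2$.

\end{document}
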